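\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Rr}{\mathrm{R}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\shr}{\rightsquigarrow}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{The derived isometry theorem without constructibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

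\begin{document}
\maketitle

\begin{abstract}
Berkouk and Ginot proved that the convolution distance $d_C$ between constructible sheaves on the real line equals the bottleneck distance $d_B$ between their graded barcodes. We determine what becomes of this theorem when every finiteness assumption is dropped.

To each complex of sheaves $F$ on $\R$ we attach a graded barcode $\B(F)$ and a defect $\kappa(F)\in[0,\infty]$, read off from the compactly supported cohomology of half-lines. We prove that $d_B\le d_C\le d_B+\kappa(F)+\kappa(G)$, and that the distance from $F$ to the direct sums of interval sheaves is exactly $\kappa(F)/2$. The sheaves of defect zero therefore form the largest class on which the isometry theorem holds.

This class contains all compactly supported sheaves and all sheaves with finite-dimensional stalks. It does not contain everything: some sheaves with stalks of countable dimension are at infinite distance from every direct sum of interval sheaves.
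\end{abstract}

\tableofcontents

\section{Introduction}

Barcodes are useful because distances between them reflect distances between the objects they describe. For sheaves on the real line the relevant metric is the convolution distance of Kashiwara and Schapira \cite{KS18}, a derived counterpart of a distance proposed by Curry \cite{Cu}. Berkouk and Ginot \cite{BG} showed that, between constructible sheaves, it is computed by matching graded intervals. But the distance is defined for all sheaves, and a direct image by a merely continuous function need not be constructible. In this paper we remove constructibility as far as it can be removed, and we compute the obstruction that remains.

\subsection*{Tameness in one-parameter persistence}

A persistence module is a functor from $(\R,\le)$ to vector spaces. If its values are finite-dimensional, it is a direct sum of interval modules \cite{CB}. The interleaving distance between two such modules is the bottleneck distance between their barcodes \cite{CEH07,CCGGO,Le}. Chazal, de Silva, Glisse and Oudot \cite{CdSGO} proved this isometry theorem for q-tame modules, whose structure maps have finite rank. In another direction, an early version of Bjerkevik's paper \cite{Bj} treats modules of arbitrary dimension which are assumed to decompose into intervals. Webb \cite{We} showed that such a decomposition need not exist.

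\subsection*{Sheaves beyond the constructible case}

The theorem of \cite{BG} was related to Mayer--Vietoris systems by Berkouk, Ginot and Oudot \cite{BGO}. Bauer, Botnan and Fluhr \cite{BBF,BF} obtained interval decompositions for \emph{tame} sheaves, those with finite-dimensional cohomology in each degree on every open interval. Limits of constructible sheaves are studied by Guillermou and Viterbo \cite{GV}, and stable level-set diagrams of continuous functions are constructed in \cite{CdSKM}. These results rest on finiteness of dimensions or of ranks.

The whole derived category of sheaves on $\R$ does have an algebraic description. It is glued from two categories of persistence modules, by a form of the coherent--constructible correspondence for $\mathbb{P}^1$ stated by Vaintrob and proved by Kuwagaki and Zhang \cite{KZ}. That description does not by itself provide barcodes.

\subsection*{Content of the paper}

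We attach to every $F\in\D(\kk_\R)$ a graded barcode $\B(F)$, with arbitrary cardinal multiplicities and well defined up to bottleneck distance zero. We also attach to $F$ an explicit number $\kappa(F)\in[0,\infty]$, its \emph{defect}. Write $\kk_\B$ for the direct sum of the interval sheaves listed in a graded barcode $\B$. Our main result, Theorem~\ref{T:main}, states that for all $F$ and $G$,
\begin{gather*}
d_B(\B(F),\B(G))\ \le\ d_C(F,G)\ \le\ d_B(\B(F),\B(G))+\kappa(F)+\kappa(G),\\
\inf_{\B}\, d_C(F,\kk_\B)=\tfrac12\,\kappa(F).
\end{gather*}
Thus algebraic stability holds with no hypothesis. The isometry theorem holds for sheaves of defect zero, and it extends to no other sheaf.

The defect vanishes under a weak finite rank condition imposed only along a sequence of points tending to each end of $\R$. This covers constructible and tame sheaves, and also every sheaf with compact support, whatever the size of its stalks. The statement one would like best, that $d_C=d_B$ for all sheaves, is false, and neither defect in the upper bound can be given a smaller coefficient.

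The sections are organized as follows.
\begin{enumerate}
\item Section 2 introduces two-sided modules, their barcodes and their defect.
\item Section 3 expresses $d_C$ as an interleaving distance between two-sided modules. These modules are a variant of extended persistence \cite{CEH09}, and the gluing is that of \cite{KZ}. We prove directly the metric statement we need.
\item Section 4 shows that a module with a discrete set of critical values decomposes up to an error controlled by its defect. We borrow several ideas from infinite abelian groups: Kulikov's criterion for direct sums of cyclic groups \cite[\S17]{Fu}, the passage to a quotient by a bounded subgroup as in Nunke's work \cite{Nu}, and Kaplansky's d\'evissage \cite{Ka}.
\item Section 5 constructs $\B(F)$ and proves the main theorem. The barcode plays the role of Kulikov's basic subgroup. As in \cite{BG}, matchings come from Bjerkevik's triangularity argument \cite{Bj}.
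\item Section 6 gives the criterion for defect zero, the counterexamples, and a consequence for ordinary persistence modules.
\end{enumerate}

\section{Preliminaries}

\subsection{Notation and the convolution distance}

We fix a field $\kk$ and use the notation of \cite{KS90}. A \emph{sheaf} is an object of the unbounded derived category $\D(\kk_\R)$ of all sheaves of $\kk$-vector spaces on $\R$. Base change and the projection formula remain valid in this setting \cite{Sp}. Compactly supported cohomology commutes with direct sums and with increasing unions of open sets. It vanishes for a constant sheaf on a half-open interval.

For a locally closed set $Z\subset\R^2$, put $\Phi_ZF=\Rr p_{2!}\big((p_1^{-1}F)_Z\big)$. Its stalk at $y$ is $\RG_c(\{x:(x,y)\in Z\};F)$. For $\eps\ge0$, let $K_\eps=\kk_{[-\eps,\eps]}$ and $\Delta_\eps=\{|x-y|\le\eps\}$. Convolution with $K_\eps$ is the functor $F\star K_\eps=\Phi_{\Delta_\eps}F$. Restriction from $\Delta_\eps$ to $\Delta_0$ gives the smoothing morphism $\phi_{F,\eps}:F\star K_\eps\to F$.

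An \emph{$\eps$-interleaving} is a pair $f:F\star K_\eps\to G$, $g:G\star K_\eps\to F$ such that $g\circ(f\star K_\eps)=\phi_{F,2\eps}$ and $f\circ(g\star K_\eps)=\phi_{G,2\eps}$. Here $(F\star K_\eps)\star K_\eps$ is identified with $F\star K_{2\eps}$, and $\phi_{F,2\eps}$ is then the composite of two $\eps$-smoothings. The \emph{convolution distance} $d_C(F,G)$ is the infimum of the $\eps$ for which such a pair exists \cite{KS18}.

\subsection{Two-sided modules}

\begin{defi}
A \emph{two-sided module} $M=(M^+,M^-,M_\infty)$ consists of two persistence modules $M^\pm$, a vector space $M_\infty$, and isomorphisms $\varinjlim_t M^\pm_t\simeq M_\infty$. A morphism is a pair of morphisms of persistence modules inducing the same map on $M_\infty$.
\end{defi}

The shift $M(\eps)$ is given by $M(\eps)^\pm_t=M^\pm_{t+\eps}$. For $\eps\ge0$ the structure maps define $\tau_\eps:M\to M(\eps)$. An $\eps$-interleaving is a pair $M\to N(\eps)$, $N\to M(\eps)$ whose two composites are $\tau_{2\eps}$. This defines the interleaving distance $d_I$.

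We put $M^\pm_\infty=M_\infty$ and $M^\pm_{-\infty}=\varprojlim_t M^\pm_t$. For $-\infty\le s\le t\le\infty$, we write
\[
M^\pm_{s,t}=\operatorname{im}(M^\pm_s\to M^\pm_t),\qquad X^\pm_s=M^\pm_{s,\infty}\subset M_\infty .
\]

\begin{defi}
Let $U^+_t=(-\infty,t)$ and $U^-_t=(-t,\infty)$. The \emph{module of level $j$} of a sheaf $F$ is the two-sided module $M^j(F)$ given by
\[
M^j(F)^\pm_t=H^j_c(U^\pm_t;F),\qquad M^j(F)_\infty=H^j_c(\R;F).
\]
\end{defi}

A \emph{grid} is a strictly increasing sequence $(t_i)_{i\in\Z}$, unbounded in both directions. A \emph{step module} is a module whose structure maps are isomorphisms within each cell $(t_i,t_{i+1}]$ of some grid.

For any $M$ and $\delta>0$, define a step module $M^\delta$ by $(M^\delta)^\pm_t=M^\pm_{i\delta}$ for $t\in(i\delta,(i+1)\delta]$. The structure maps of $M$ give a $\delta$-interleaving between $M$ and $M^\delta$.

\subsection{Bars and graded barcodes}

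Write $\kk^I$ for the persistence module of an interval $I$. A \emph{bar} is one of the following two-sided modules:
\begin{align*}
C(a,b)&=(\kk^{(a,\infty)},\kk^{(b,\infty)},\kk), && a,b\in[-\infty,\infty),\\
L(a,b)&=(\kk^{(a,b]},0,0),\quad R(a,b)=(0,\kk^{(a,b]},0), && -\infty\le a<b<\infty .
\end{align*}
We call $C$, $L$ or $R$ its \emph{kind}, and $a,b$ its \emph{coordinates}. Two bars are \emph{$\eps$-close} if they have the same kind and their coordinates differ by at most $\eps$, where $-\infty$ is close only to itself. A bar is \emph{$\eps$-short} if it has kind $L$ or $R$ and $b-a\le2\eps$. Otherwise it is \emph{$\eps$-long}.

A \emph{barcode} $\B$ is a family of bars indexed by an arbitrary set, and $\kk^\B$ is its direct sum. An \emph{$\eps$-matching} of two barcodes is a partial bijection which pairs $\eps$-close members and leaves only $\eps$-short members unmatched. The bottleneck distance $d_B$ is the infimum of the $\eps$ for which one exists. It is an extended pseudo-distance.

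A \emph{graded barcode} is a sequence $\B=(\B_j)_{j\in\Z}$ of barcodes, and $d_B(\B,\B')=\sup_jd_B(\B_j,\B'_j)$. The following table, in which open ends may be infinite, is a bijection between the sheaves $\kk_I[-d]$ and the pairs formed of a bar and a level.
\[
\begin{array}{c|cccc}
I & [u,v] & (u,v) & (u,v] & [u,v)\\ \hline
\text{bar} & C(v,-u) & C(u,-v) & L(u,v) & R(-v,-u)\\
\text{level } j & d & d+1 & d+1 & d+1
\end{array}
\]
A graded barcode is therefore the same thing as a family of graded intervals. We write $\kk_\B$ for the direct sum of the corresponding sheaves. The kinds follow the CLR decomposition of \cite{BG}, except that we give every open interval the kind $C$. Remark~\ref{R:BG} checks that $d_B$ is the distance used there.

\begin{lem}\label{L:complete}
Every Cauchy sequence of barcodes converges.
\end{lem}

\begin{proof}
After passing to a subsequence $(\B^{(n)})$, choose $2^{-n}$-matchings between $\B^{(n)}$ and $\B^{(n+1)}$. They arrange the members into maximal chains of successively matched bars. Along a chain that never ends, the coordinates converge. Let $\B$ be the family of these limits, omitting those of kind $L$ or $R$ with equal coordinates.

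Match each member of $\B^{(n)}$ with the limit of its chain, when this limit belongs to $\B$. Matched members are $2^{1-n}$-close. An unmatched member lies on a chain which ends, or degenerates, or starts after time $n$. Summing the displacements along the chain shows in each case that it is $2^{1-n}$-short.
\end{proof}

\subsection{The defect}

Let $(V_n)_{n\ge0}$ be a decreasing sequence of subspaces of a vector space $V$, and let $W\subset V$ be a subspace. We write
\[
V_n\shr W
\]
if $V$ is the union of an increasing sequence of subspaces $E_l$ such that, for each $l$, one has $E_l\cap V_n\subset W$ for large $n$. By repeating terms and inserting zero subspaces at the start, we can always arrange that $E_n\cap V_n\subset W$ for every $n$. The following facts are immediate.
\begin{itemize}
\item If $V_n\shr W$ and $V_n\shr W'$, then $V_n\shr W\cap W'$.
\item Let $u:V\to V'$ be linear, and suppose that each $V'_n$ contains some $u(V_{n'})$. If $V'_n\shr W'$, then $V_n\shr u^{-1}(W')$. In particular the relation passes to subspaces, and to mutually cofinal sequences.
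\item If $V$ has countable dimension, then $V_n\shr W$ just means $\bigcap_nV_n\subset W$. Indeed, the $E_l$ can then be taken finite-dimensional.
\end{itemize}

\begin{defi}\label{D:defect}
Let $\lambda\ge0$. A two-sided module $M$ satisfies $(K_\lambda)$ if the following hold for both signs.
\begin{enumerate}
\item[(i)] For $t\in\R\cup\{\infty\}$, in $M^\pm_t$: \quad $M^\pm_{-n,t}\shr\{v: v\text{ maps into }M^\pm_{-\infty,t+\lambda}\}$.
\item[(ii)] For $t\in\R$, in $M_\infty$: \quad $X^\pm_{-n}+X^\mp_t\shr X^\pm_{-\infty}+X^\mp_{t+\lambda}$.
\item[(iii)] In $M_\infty$: \quad $X^+_{-n}+X^-_{-n}\shr X^+_{-\infty}+X^-_{-\infty}$.
\end{enumerate}
The \emph{defect} $\kappa(M)\in[0,\infty]$ is the infimum of these $\lambda$. For a sheaf $F$ we put $\kappa(F)=\sup_j\kappa(M^j(F))$.
\end{defi}

Informally, a class which can be pushed arbitrarily far towards an end of $\R$ should come from that end, after smoothing by $\lambda$.

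\begin{lem}\label{L:lip}
Every $\kk^\B$ satisfies $(K_0)$. If $N$ satisfies $(K_\lambda)$ and $M$ is $\eps$-interleaved with $N$, then $M$ satisfies $(K_{\lambda+2\eps})$.
\end{lem}

\begin{proof}
For $\kk^\B$, let $E_n$ be spanned by the members all of whose finite coordinates exceed $-n$. Every subspace in (i)--(iii) is spanned by members of $\B$, and the inclusions can be read on their coordinates.

Now let $f:M\to N(\eps)$ and $g:N\to M(\eps)$ be an interleaving. The map $f$ sends $M^\pm_{s,t}$ into $N^\pm_{s+\eps,t+\eps}$, also when $s$ or $t$ is infinite, and $g$ behaves in the same way. Pull back by $f$ the conditions for $N$ at $t+\eps$. Then apply $g$ to the resulting inclusions and use $g(\eps)f=\tau_{2\eps}$.
\end{proof}

\section{Computations in $\D(\kk_\R)$}

This section shows that the modules $M^j(F)$ determine the convolution distance. We first compute the effect of convolution on them, and then rebuild $F$ from them up to an arbitrarily small error.

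\subsection{The modules of a sheaf}

\begin{prop}\label{P:modules}
\begin{enumerate}
\item For every graded barcode $\B$, one has $M^j(\kk_\B)\simeq\kk^{\B_j}$.
\item There is a natural isomorphism $M^j(F\star K_\eps)\simeq M^j(F)(-\eps)$ under which $\phi_{F,\eps}$ becomes $\tau_\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
The complex $\RG_c(I;\kk)$ is $\kk$ for a compact interval, $\kk[-1]$ for an open one, and $0$ for a half-open one. Applied to the intersections $I\cap U^\pm_t$, this gives the table of Section 2.3. Taking direct sums proves (1).

For $U\subset\R$ open, the projection formula gives
\[
\RG_c(U;F\star K_\eps)\simeq\RG_c\big(\R;F\otimes \Rr p_{1!}\kk_{\Delta_\eps\cap(\R\times U)}\big).
\]
Take $U=U^\pm_t$. The stalk at $x$ of the second factor is $\kk$ if $[x-\eps,x+\eps]\subset U$, and $0$ otherwise. Restriction to $\Delta_0$ therefore identifies this factor with the subsheaf $\kk_{U^\pm_{t-\eps}}$ of $\kk_{U^\pm_t}$. For $U=\R$ it identifies it with $\kk_\R$. These identifications respect inclusions, which proves (2).
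\end{proof}

\subsection{The sheaf of a step module}

Let $A$ be a step persistence module. Define an ordinary sheaf $\widetilde A$ whose sections over an open interval $U$ are the compatible families $(s_y\in A_y)_{y\in U}$. It has stalk $A_y$ at $y$ and is constant on each cell of the grid. The functor $A\mapsto\widetilde A$ is exact.

A bounded interval $(u,v]$ is a finite union of half-open intervals on which $\widetilde A$ is constant. Hence
\begin{equation}\label{E:acyclic}
\RG_c((u,v];\widetilde A)=0,\qquad \RG([u,v];\widetilde A)\xrightarrow{\ \sim\ }A_u .
\end{equation}

For a two-sided step module $M$, let $\mathcal M^+=\widetilde{M^+}$, and let $\mathcal M^-$ be the pullback of $\widetilde{M^-}$ by $y\mapsto-y$. We define a complex in degrees $-1$ and $0$ by
\[
\cS(M)=\big[\mathcal M^+\oplus\mathcal M^-\longrightarrow (M_\infty)_\R\big].
\]

\begin{prop}\label{P:S}
Let $M$ and $N$ be step modules.
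\begin{enumerate}
\item If $M$ and $N$ are $\eps$-interleaved, so are $\cS(M)$ and $\cS(N)$.
\item One has $M^0(\cS(M))\simeq M$, and $M^j(\cS(M))=0$ for $j\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Convolution with $K_\eps$ is the derived functor of $\mathcal G\mapsto p_{2*}((p_1^{-1}\mathcal G)_{\Delta_\eps})$. The stalk at $y$ of the derived functor is $\RG([y-\eps,y+\eps];\mathcal G)$. By \eqref{E:acyclic} and its mirror image, the terms of $\cS(M)$ are acyclic, so the convolution can be computed term by term.

Restrict to the boundary line $x=y-\eps$ of $\Delta_\eps$ for $\mathcal M^+$, and to the line $x=y+\eps$ for $\mathcal M^-$. For the constant sheaf these two restrictions agree. By \eqref{E:acyclic} we obtain an isomorphism $\cS(M)\star K_\eps\simeq\cS(M(-\eps))$, natural in $M$. On stalks, the smoothing morphism becomes the structure map, so it corresponds to $\cS(\tau_\eps)$. Applying $\cS$ to an interleaving thus gives an interleaving.

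(2) By \eqref{E:acyclic}, the boundary map gives $\RG_c((s,t);\widetilde A)\simeq A_t[-1]$ for $-\infty\le s<t<\infty$. Passing to the limit gives $\RG_c((s,\infty);\widetilde A)\simeq(\varinjlim A)[-1]$. Consequently $\mathcal M^\mp\to(M_\infty)_\R$ induces an isomorphism on $\RG_c(U^\pm_t;-)$, and
\[
\RG_c(U^\pm_t;\cS(M))\simeq\RG_c(U^\pm_t;\mathcal M^\pm)[1]\simeq M^\pm_t ,
\]
compatibly with the structure maps. The two resulting identifications of the colimit with $M_\infty$ agree up to a sign, which is absorbed by rescaling $M^-$.
\end{proof}

\begin{lem}\label{L:formal}
Suppose that $\mathcal G\in\D(\kk_\R)$ has cohomology sheaves $\widetilde{G^j}$, where the $G^j$ are step modules on a common grid. Then $\mathcal G\simeq\bigoplus_j\widetilde{G^j}[-j]$. If moreover $\mathcal T$ has constant cohomology sheaves, a morphism $\mathcal G\to\mathcal T$ is determined by its effect on cohomology sheaves.
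\end{lem}

\begin{proof}
View step modules on the grid as $\Z$-indexed modules, $A_i$ being the value on $(t_i,t_{i+1}]$. Exhausting $(t_i,\infty)$ by compact intervals, we get $\RG((t_i,\infty);\widetilde A)\simeq A_i$ from \eqref{E:acyclic}. Since $\R$ has finite cohomological dimension, it follows that $\Hom(\kk_{(t_i,\infty)}[-j],\mathcal G)\simeq G^j_i$.

Every $A$ has the standard free resolution
\[
0\to\bigoplus_i A_i\otimes\kk^{(t_{i+1},\infty)}\to\bigoplus_iA_i\otimes\kk^{(t_i,\infty)}\to A\to0 .
\]
It yields an exact sequence
\[
0\to\Ext^1(A,G^{j-1})\to\Hom(\widetilde A[-j],\mathcal G)\xrightarrow{H^j}\Hom(A,G^j)\to0,
\]
where the outer terms are taken among $\Z$-indexed modules. Lifting the identity of each $G^j$ gives the first assertion. For a constant module $V$, the functor $\Hom(-,V)=\Hom_\kk(\varinjlim-,V)$ is exact, so $\Ext^1(-,V)=0$. The sequence for $\mathcal T$ then gives the second assertion.
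\end{proof}

\subsection{Comparison of the distances}

\begin{prop}\label{P:approx}
Every sheaf $F$ is $\delta$-interleaved with $\bigoplus_j\cS(M^j(F)^\delta)[-j]$, for every $\delta>0$.
\end{prop}

\begin{proof}
Let $Z=\bigcup_{i\in\Z}[i\delta,(i+1)\delta]^2$. Suppose that $Y\subset\R^2$ is closed, lies in some $\Delta_r$, and that its slices $Y_x$ are intervals. Let $Y^\eps$ be its thickening by $\eps$ in the second coordinate. Each intersection $Y_x\cap[y-\eps,y+\eps]$ is empty or a compact interval. Composition of kernels thus gives $(\Phi_YF)\star K_\eps\simeq\Phi_{Y^\eps}F$. This isomorphism is compatible with restrictions, and turns smoothing morphisms into restrictions. The inclusions $Z\subset\Delta_\delta$ and $\Delta_0\subset Z^\delta$ therefore give a $\delta$-interleaving between $F$ and $\Phi_ZF$.

The complement of $Z$ is the disjoint union of the open sets
\[
\Omega^+=\bigcup_i\,(-\infty,i\delta)\times(i\delta,\infty)\qquad\text{and}\qquad\Omega^-=-\Omega^+ .
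\]
So there is a distinguished triangle
\[
\Phi_{\Omega^+}F\oplus\Phi_{\Omega^-}F\longrightarrow\Phi_{\R^2}F\longrightarrow\Phi_ZF\xrightarrow{+1}.
\]
Put $N=M^j(F)^\delta$. The sheaf $H^j(\Phi_{\R^2}F)$ is constant with stalk $N_\infty$. The $i$-th quadrant of $\Omega^+$ gives a map from the constant sheaf $H^j_c(U^+_{i\delta};F)$ on $(i\delta,\infty)$ to $H^j(\Phi_{\Omega^+}F)$. This map is an isomorphism over $(i\delta,(i+1)\delta]$, where the quadrant and $\Omega^+$ have the same slices. As $i$ varies, these maps are compatible with the structure maps. They identify $H^j(\Phi_{\Omega^+}F)$ with $\mathcal N^+$. Symmetrically, $H^j(\Phi_{\Omega^-}F)\simeq\mathcal N^-$.

By Lemma~\ref{L:formal} and its mirror image, the first arrow of the triangle is the direct sum of the shifted maps that it induces on cohomology. Its cone is $\bigoplus_j\cS(M^j(F)^\delta)[-j]$.
\end{proof}

\begin{thm}\label{T:compare}
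For all sheaves $F$ and $G$, one has $d_C(F,G)=\sup_jd_I(M^j(F),M^j(G))$.
\end{thm}

\begin{proof}
Proposition~\ref{P:modules} gives the inequality $\ge$. Let $\eps$ exceed the supremum. For every $j$, the step modules $M^j(F)^\delta$ and $M^j(G)^\delta$ are $(\eps+2\delta)$-interleaved. Apply Proposition~\ref{P:S} and sum over $j$. By Proposition~\ref{P:approx} we get $d_C(F,G)\le\eps+4\delta$, and $\delta$ is arbitrary.
\end{proof}

\section{Structure of step modules}

The goal of this section is the following approximate decomposition.

\begin{thm}\label{T:split}
Let $M$ be a step module satisfying $(K_\lambda)$. Assume either that $\lambda=0$, or that the grid is $\delta\Z$ and $\lambda=m\delta$ for an integer $m$. Then there are a barcode $\B$, whose finite coordinates lie in the grid, and morphisms
\[
M\xrightarrow{\ f\ }\kk^\B\xrightarrow{\ g\ }M(\lambda)
\]
with $gf=\tau_\lambda$ and $f(\lambda)g=\tau_\lambda$. In particular $M$ is $\lambda/2$-interleaved with the sum of bars $\kk^\B(-\lambda/2)$, and $M\simeq\kk^\B$ if $\lambda=0$.
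\end{thm}

We index the cells of the grid by $\Z$, and put $m=0$ if $\lambda=0$. Condition $(K_\lambda)$ becomes the same condition with integer parameters and with $m$ in place of $\lambda$. We write $x$ for the structure map from one cell to the next, $T=M_\infty$, and $X_i=X^+_i$, $Y_i=X^-_i$.

\subsection{Two lemmas on filtered spaces}

\begin{lem}\label{L:close}
Let $(E_n)$ be an increasing and $(V_n)$ a decreasing sequence of subspaces. Put $P=\sum_nE_n\cap V_n$. Then $E_n\cap(V_n+P)\subset P$ for all $n$.
\end{lem}

\begin{proof}
Let $e=v+\sum_lp_l$ with $e\in E_n$, $v\in V_n$ and $p_l\in E_l\cap V_l$. Then
$e-\sum_{l\le n}p_l=v+\sum_{l>n}p_l$ lies in $E_n\cap V_n\subset P$. Hence $e\in P$.
\end{proof}

The next lemma is Kulikov's argument.

\begin{lem}\label{L:kulikov}
Let $(V_i)_{i\in\Z}$ be an increasing sequence of subspaces with union $V$. Let $V_{-\infty}\subset\bigcap_iV_i$ be a subspace such that $V_{-n}\shr V_{-\infty}$. Then there are subspaces $L_l$ with $V_i=V_{-\infty}\oplus\bigoplus_{l\le i}L_l$ for all $i$.
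\end{lem}

\begin{proof}
Choose an increasing exhaustion $(E_n)$ with $E_n\cap V_{-n}\subset V_{-\infty}$. By induction on $n$, choose a complement $L_{l,n}$ of $E_n\cap V_{l-1}$ in $E_n\cap V_l$ which contains $L_{l,n-1}$. This is possible because $L_{l,n-1}\cap V_{l-1}=0$. The union $L_l=\bigcup_nL_{l,n}$ is a complement of $V_{l-1}$ in $V_l$, so the sum in the statement is direct. Any vector of $E_n\cap V_i$ is congruent, modulo the $L_{l,n}$ with $-n<l\le i$, to a vector of $E_n\cap V_{-n}\subset V_{-\infty}$.
\end{proof}

\subsection{Splitting off the torsion}

Condition (i) at $t=\infty$ says that $X_{-n}\shr X_{-\infty}$. By Lemma~\ref{L:kulikov}, we may write $X_i=X_{-\infty}\oplus\bigoplus_{l\le i}L_l$. Lift $X_{-\infty}$ linearly to $\varprojlim M^+$, and lift $L_l$ to $M^+_l$. These lifts define a section of the morphism of persistence modules $M^+\to X$. The same applies to $M^-\to Y$. Therefore
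\[
M\simeq(A^+,0,0)\oplus(0,A^-,0)\oplus(X,Y,T),\qquad A^\pm=\ker(M^\pm\to T).
\]
The modules $A^\pm$ are \emph{torsion}: each element is killed by a power of $x$. They satisfy (i), being direct summands of $M^\pm$. It suffices to prove Theorem~\ref{T:split} for each of the three summands.

\subsection{The cases $L$ and $R$}

\begin{prop}\label{P:torsion}
Let $A$ be a torsion $\Z$-indexed module satisfying (i). There is a submodule $Q\subset\ker x^m$ such that $A/Q$ is a direct sum of interval modules.
\end{prop}

The projection $A\to A/Q$ and the map $A/Q\to A(m)$ induced by $x^m$ are then the required morphisms.

\begin{proof}
Let $A^{\mathrm{div}}$ be the submodule with components $A_{-\infty,t}$. The map $x$ is surjective on it. Hence the elements which $x^m$ sends into $A^{\mathrm{div}}$ form the submodule $N=A^{\mathrm{div}}+\ker x^m$. Let $V_n\supset A^{\mathrm{div}}$ be the submodule generated by the $A_i$ with $i\le-n$.

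By (i), each $A_t$ has an increasing exhaustion $(E_{n,t})_n$ with $E_{n,t}\cap V_n\subset N$. Replace $E_{n,t}$ by
\[
\{v\in A_t: x^lv\in E_{n,t+l}\text{ for all }l\ge0\}.
\]
These spaces still exhaust $A_t$, since $A$ is torsion, and they now form submodules $E_n$. Put
\[
P=\sum_nE_n\cap V_n\subset N,\qquad Q=(P+A^{\mathrm{div}})\cap\ker x^m .
\]
Then $P+A^{\mathrm{div}}=Q+A^{\mathrm{div}}$, and $V_n+Q=V_n+P$. By Lemma~\ref{L:close}, we have $E_n\cap(V_n+Q)\subset Q+A^{\mathrm{div}}$. So $A/Q$ satisfies (i) with $m=0$, and we may assume that $m=0$.

Let $S_t=\ker(x:A_t\to A_{t+1})$. Apply Lemma~\ref{L:kulikov} to the subspaces $S_t\cap A_{i,t}$, for $-\infty\le i\le t$. We obtain a basis of $S_t$ and an index $a(e)\in[-\infty,t]$ for each basis vector $e$, such that $S_t\cap A_{i,t}$ is spanned by the $e$ with $a(e)\le i$. Lift $e$ to $A_{a(e)}$, which means $\varprojlim A$ if $a(e)=-\infty$. This defines a morphism to $A$ from the interval module supported on the integers from $a(e)$ to $t$. Let $h:D\to A$ be the sum of these morphisms over all $t$ and $e$.

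The map $h$ is injective on $\ker x$, hence injective, because $D$ is torsion. Suppose that $v\in A_i$ satisfies $x^{l+1}v=0$. Then $x^lv\in S_{i+l}\cap A_{i,i+l}$ is a combination of vectors $e$ with $a(e)\le i$. So $x^l(v-h(w))=0$ for some $w\in D_i$. By induction on $l$, the map $h$ is surjective.
\end{proof}

\subsection{The case $C$}

We consider vector spaces $T$ with two increasing exhaustive filtrations $X,Y$ indexed by $\Z$. A linear map is \emph{filtered} if it preserves both. The space is \emph{split} if it has a basis whose vectors $e$ carry indices $a(e),b(e)\in\Z\cup\{-\infty\}$, such that $X_a$ is spanned by the $e$ with $a(e)\le a$ and $Y_b$ by those with $b(e)\le b$. Equivalently, $(X,Y,T)$ is a sum of bars of kind $C$. If all the indices are finite, we call the space \emph{free}.

If both filtrations vanish in low degrees, the space is free. Indeed, choose a complement $T_{a,b}$ of $X_{a-1}\cap Y_b+X_a\cap Y_{b-1}$ in $X_a\cap Y_b$. By induction, the $T_{a',b'}$ with $a'\le a$ and $b'\le b$ span $X_a\cap Y_b$. They are independent, because for fixed $a$ the $T_{a,b}$ split the filtration induced by $Y$ on $X_a/X_{a-1}$.

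\begin{lem}\label{L:retract}
Let $E\subset T$ be a subspace and $n$ an integer. Assume that $E\cap(X_{-n}+Y_{-n})=0$ and that, for all $b\ge-n$,
\[
E\cap(X_{-n}+Y_b)\subset Y_b,\qquad E\cap(X_b+Y_{-n})\subset X_b .
\]
Then some filtered endomorphism of $T$ fixes $E$ pointwise and factors through a free space.
\end{lem}

\begin{proof}
Replace both filtrations by zero in degrees below $-n$ and split the result. We get $T=\bigoplus_{a,b\ge-n}T_{a,b}$, with projections $p_{a,b}$. The space $W=X_{-n}+Y_{-n}$ is the sum of the $T_{a,b}$ with $\min(a,b)=-n$.

For $b>-n$, the map $p_{-n,b}$ vanishes on $Y_{b-1}$, hence on $E\cap(X_{-n}+Y_{b-1})$. So there is a linear map $r_{-n,b}:T\to T_{-n,b}$ which vanishes on $E$ and equals $p_{-n,b}$ on $X_{-n}+Y_{b-1}$. Define $r_{a,-n}$ symmetrically for $a>-n$. Let $r_{-n,-n}:T\to T_{-n,-n}$ vanish on $E$ and equal $p_{-n,-n}$ on $W$.

Since $r_{-n,b}$ vanishes on $Y_{b-1}$ and $r_{a,-n}$ on $X_{a-1}$, the sum $r$ of all these maps is finite on each vector. It is a projection onto $W$ which kills $E$. For $b\ge-n$, the maps $r_{-n,b'}$ with $b'>b$ vanish on $Y_b$, and all the others take values in $Y_b$. For $b<-n$, the map $r$ is the identity on $Y_b\subset W$. So $r$ preserves $Y$, and likewise $X$.

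The filtered map $1-r$ fixes $E$. Its image meets $W$ trivially, so the filtrations induced on it vanish in low degrees. This image is therefore free.
\end{proof}

The next lemma is an instance of Kaplansky's d\'evissage.

\begin{lem}\label{L:proj}
Let $P$ be a $\Z^2$-graded $\kk[x,y]$-module. Let $\pi_n=g_nf_n$ be a countable family of endomorphisms, each factoring through a graded free module $\Lambda_n$. If every homogeneous element is fixed by some $\pi_n$, then $P$ is projective.
\end{lem}

\begin{proof}
Suppose first that $P$ has homogeneous generators $v_1,v_2,\dots$. Put $w_0=1$ and $w_i=(1-\pi_{n_i})w_{i-1}$, where $\pi_{n_i}$ is chosen to fix $w_{i-1}v_i$. Then $w_iv_l=0$ for $l\le i$. So $v\mapsto(f_{n_i}w_{i-1}v)_i$ maps $P$ to $\bigoplus_i\Lambda_{n_i}$. Its composite with $(g_{n_i})_i$ is $\sum_i(w_{i-1}-w_i)=1$. Hence $P$ is projective.

In general, fix homogeneous bases of the $\Lambda_n$. Call \emph{system} a graded submodule $P'\subset P$, together with submodules $\Lambda'_n\subset\Lambda_n$ spanned by subsets of these bases, such that $f_nP'\subset\Lambda'_n$ and $g_n\Lambda'_n\subset P'$. A sum of systems is a system. Every homogeneous element lies in a countably generated system, obtained by enlarging $P'$ and the $\Lambda'_n$ alternately, countably many times.

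So $P$ is the union of a continuous well-ordered chain of systems $(P_\alpha,\Lambda_{n,\alpha})$, starting at zero, with countably generated quotients $P_{\alpha+1}/P_\alpha$. Each quotient satisfies the hypothesis, with the free modules $\Lambda_{n,\alpha+1}/\Lambda_{n,\alpha}$. It is therefore projective, and $P\simeq\bigoplus_\alpha P_{\alpha+1}/P_\alpha$.
\end{proof}

We also use the theorem of H\"oppner and Lenzing \cite{HL}: a projective functor from a poset to vector spaces is a direct sum of representable functors. For the poset $\Z^2$, it says that projective $\Z^2$-graded $\kk[x,y]$-modules are free.

\begin{prop}\label{P:bifiltered}
Under the hypotheses of Theorem~\ref{T:split}, the space $T$ has a split pair of filtrations $X',Y'$ with $X_a\subset X'_a\subset X_{a+m}$ and $Y_b\subset Y'_b\subset Y_{b+m}$.
\end{prop}

The identity of $T$ then provides the required morphisms, and this completes the proof of Theorem~\ref{T:split}.

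\begin{proof}
\emph{Step 1: reduction to $X_{-\infty}=Y_{-\infty}=0$.}
Put $W=X_{-\infty}+Y_{-\infty}$ and $W_0=X_{-\infty}\cap Y_{-\infty}$. Using (i) at $t=\infty$, apply Lemma~\ref{L:kulikov} to the filtration $X_a\cap Y_{-\infty}$ of $Y_{-\infty}$, and to the filtration $Y_b\cap X_{-\infty}$ of $X_{-\infty}$. In both cases the bottom term is $W_0$. Since $X_a\cap W=X_{-\infty}+(X_a\cap Y_{-\infty})$, and symmetrically, the filtrations induced on $W$ are split.

The subspace $W$ is contained in every term of the sequences in (ii) and (iii). So these conditions pass to $\overline T=T/W$, where they read
\begin{equation}\label{E:reduced}
\overline X_{-n}+\overline Y_{-n}\shr0,\qquad
\overline X_{-n}+\overline Y_b\shr\overline Y_{b+m},\qquad
\overline X_a+\overline Y_{-n}\shr\overline X_{a+m}.
\end{equation}
Suppose that \eqref{E:reduced} implies the conclusion for $\overline T$, with a basis of vectors $\bar e$ having finite indices. If $\bar e$ has indices $(a,b)$, it has lifts $u\in X_{a+m}$ and $v\in Y_{b+m}$. Write $u-v=u_0+v_0$ with $u_0\in X_{-\infty}$ and $v_0\in Y_{-\infty}$. Then $e=u-u_0=v+v_0$ is a lift in $X_{a+m}\cap Y_{b+m}$. The filtration
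\[
X'_a=(X_{a+m}\cap W)\oplus\operatorname{span}\{e:a(e)\le a\}
\]
and the analogous $Y'$ have the required properties. From now on we assume \eqref{E:reduced} and drop the bars.

\emph{Step 2: reduction to $m=0$.}
For each $b$, choose an increasing exhaustion $(E_n)$ with $E_n\cap(X_{-n}+Y_b)\subset Y_{b+m}$. Put $P_b=\sum_nE_n\cap(X_{-n}+Y_b)$. Then $Y_b\subset P_b\subset Y_{b+m}$, and $X_{-n}+P_b\shr P_b$ by Lemma~\ref{L:close}. Let
\[
Y'_b=\bigcap_{c\ge b}P_c=P_b\cap\dots\cap P_{b+m}.
\]
This is an increasing filtration with $Y_b\subset Y'_b\subset Y_{b+m}$ and $X_{-n}+Y'_b\shr Y'_b$. Define $X'$ symmetrically. The sequences $X_{-n}$ and $X'_{-n}$ are mutually cofinal, and so are $Y_{-n}$ and $Y'_{-n}$. Hence $X',Y'$ satisfy \eqref{E:reduced} with $m=0$. It remains to show that $T$ is free when $m=0$.

\emph{Step 3: freeness.}
Choose increasing exhaustions $(E_n)$, $(E_{n,b})_n$ and $(E'_{n,b})_n$ of $T$ such that
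\[
E_n\cap(X_{-n}+Y_{-n})=0,\quad E_{n,b}\cap(X_{-n}+Y_b)\subset Y_b,\quad E'_{n,b}\cap(X_b+Y_{-n})\subset X_b .
\]
For $0\le l\le n$, put
\[
E(l,n)=X_l\cap Y_l\cap E_l\cap\bigcap_{|b|\le l}(E_{n,b}\cap E'_{n,b}).
\]
Every vector lies in one of these countably many subspaces. Each of them satisfies the hypotheses of Lemma~\ref{L:retract} for the integer $n$. Indeed, for $b\le-l$ the intersections in question vanish, by the choice of $E_l$. For $|b|\le l$ the inclusions hold by the choice of $E_{n,b}$ and $E'_{n,b}$. For $b\ge l$ they hold because $E(l,n)\subset X_l\cap Y_l$.

The resulting endomorphisms act on the bigraded module $P=\bigoplus_{a,b}X_a\cap Y_b$, in which $x$ and $y$ act by inclusions, and they factor through free modules. By Lemma~\ref{L:proj} and \cite{HL}, the module $P$ is free. A homogeneous basis of $P$ gives a basis of its colimit $T$ in which $X_a\cap Y_b$ is spanned by the vectors of degree at most $(a,b)$. So $T$ is free.
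\end{proof}

\section{Barcodes and the isometry theorem}

We first compare interleavings and matchings for sums of bars. We then define the barcode of a step module by truncation, and that of an arbitrary module by a limit.

\subsection{From matchings to interleavings}

\begin{lem}\label{L:easy}
An $\eps$-matching between $\B$ and $\B'$ yields an $\eps$-interleaving between $\kk^\B$ and $\kk^{\B'}$.
\end{lem}

\begin{proof}
Two $\eps$-close bars are $\eps$-interleaved by the maps which are the identity wherever source and target are both nonzero. An $\eps$-short bar is $\eps$-interleaved with $0$. Take the direct sum.
\end{proof}

\subsection{Hall's inequality}

The following is Bjerkevik's argument \cite{Bj}, in the form we need for infinite multiplicities. Given barcodes $\B,\B'$ and a subfamily $S\subset\B$, let $\nu(S)$ be the family of members of $\B'$ which are $\eps$-close to a member of $S$.

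\begin{lem}\label{L:hall}
Suppose that the finite coordinates of $\B$ and $\B'$ lie in a grid, and that $\kk^\B$ and $\kk^{\B'}$ are $\eps$-interleaved. Let $S\subset\B$ consist of copies of finitely many $\eps$-long bars. Then $|S|\le|\nu(S)|$ as cardinals.
\end{lem}

\begin{proof}
We may assume that all members of $S$ have the same kind, which by symmetry is $C$ or $L$. Let $f,g$ be an interleaving. It induces inverse isomorphisms between the spaces at $\infty$, whose bases are the members of kind $C$. It also restricts to the torsion parts of the $+$ sides, which are the sums of the members of kind $L$. So we consider only members of the chosen kind.

A morphism from one such bar to a shift of another is a scalar, which we take to be zero if their supports are disjoint. Thus $f$ and $g$ have matrices $(f_{JI})$ and $(g_{IJ})$, for $I\in\B$ and $J\in\B'$. Writing $p_I=(a_I,b_I)$ for the coordinates, we have, coordinatewise,
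\begin{equation}\label{E:support}
f_{JI}\ne0\ \Rightarrow\ p_J\le p_I+\eps,\qquad g_{IJ}\neq0\ \Rightarrow\ p_I\le p_J+\eps .
\end{equation}
Each column has only finitely many nonzero entries in the copies of any one bar, as one sees by evaluating at a single parameter. The family $\nu(S)$ consists of copies of finitely many bars. So the corresponding submatrices define linear maps
\[
\kk^{(S)}\xrightarrow{\ \alpha\ }\kk^{(\nu(S))}\xrightarrow{\ \beta\ }\kk^{(S)} .
\]

Define the weight $w(I)=a_I+b_I$. Here $-\infty$ is replaced by an infinitely large negative symbol $-\omega$, and the sum is taken in the ordered group $\R+\Z\omega$. We claim that for $I,I'\in S$ with $w(I')\ge w(I)$,
\begin{equation}\label{E:delta}
\sum_Jg_{I'J}f_{JI}=\delta_{I'I}.
\end{equation}
For the kind $C$ this holds because $g_\infty f_\infty=1$. For the kind $L$, we may assume that $I=I'$ or that some term is nonzero. In both cases $a_{I'}\le a_I+2\eps$. Moreover $b_{I'}>a_I+2\eps$. If $a_{I'}\ge a_I$, this is because $I'$ is long. If $a_{I'}<a_I$, it is because $b_{I'}>b_I$ and $I$ is long.

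Choose $t>a_I$ with $t+2\eps\le\min(b_I,b_{I'})$. Then $I$ is nonzero at $t$, and $I'$ is nonzero at $t+2\eps$. By \eqref{E:support}, each $J$ contributing to the sum satisfies $a_J<t+\eps\le b_J$. Evaluating $g(\eps)f=\tau_{2\eps}$ at $t$ gives \eqref{E:delta}.

Now suppose that $g_{I'J}f_{JI}\ne0$ and $J\notin\nu(S)$. By \eqref{E:support}, one coordinate of $J$ is lower than that of $I$ by more than $\eps$, while the other is higher by at most $\eps$. So $w(J)<w(I)$. Likewise $w(I')<w(J)$, contrary to $w(I')\ge w(I)$. Hence only members of $\nu(S)$ contribute to \eqref{E:delta}.

It follows that $\beta\alpha$ sends each $I$ to itself plus terms of smaller weight. By considering a term of largest weight in a nonzero vector, we see that $\beta\alpha$ is injective. So $\alpha$ is injective.
\end{proof}

With $\eps=0$, the lemma shows that the multiplicities in such a barcode $\B$ are determined by the module $\kk^\B$.

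\subsection{The barcode of a module}

For a step module $M$ and $r\in\R$, let $M^{(r)}\subset M$ be the submodule with components $M^\pm_t$ for $t>r$ and $M^\pm_{-\infty,t}$ for $t\le r$. It is a step module on the grid of $M$ with the point $r$ added. It satisfies $(K_0)$, since each sequence in Definition~\ref{D:defect} is eventually equal to the subspace obtained by putting $-\infty$ in place of $-n$. By Theorem~\ref{T:split}, it is a sum of bars.

Truncation commutes with direct sums, and $(M^{(r')})^{(r)}=M^{(r)}$ for $r'\le r$. On a bar it raises each finite birth coordinate below $r$ to $r$, and deletes the bar if it becomes empty. The birth coordinates are $a$ and $b$ for the kind $C$, and $a$ for the other kinds. Therefore the multiplicity of a given bar in $M^{(r)}$ does not depend on $r$, once $r$ is less than all its finite coordinates.

\begin{defi}
The \emph{barcode} $\B(M)$ of a step module $M$ contains each bar with this eventual multiplicity.
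\end{defi}

Its finite coordinates lie in the grid of $M$. If $M$ is a sum of bars, $\B(M)$ is the family of its summands.

\begin{thm}[Matching]\label{T:matching}
If two step modules $M$ and $N$ are $\eps$-interleaved, there is an $\eps$-matching between $\B(M)$ and $\B(N)$.
\end{thm}

\begin{proof}
The interleaving restricts to $M^{(r)}$ and $N^{(r)}$. Let $S\subset\B(M)$ consist of copies of finitely many $\eps$-long bars. For $r$ sufficiently negative, $S$ and $\nu(S)$ can be computed in these truncations. Lemma~\ref{L:hall} gives $|S|\le|\nu(S)|$.

We construct an injection $\sigma$ from the long members of $\B(M)$ to $\B(N)$, sending each member to a close one. First consider the long members $I$ for which $\nu(\{I\})$ is finite. The theorem of M.~Hall \cite{Ha} says that an arbitrary family of finite sets has distinct representatives if every finite subfamily does. By the finite marriage theorem and the inequality above, it defines $\sigma$ on these members. Only bars of finite multiplicity in $\B(N)$ are used.

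Next let $S$ be the family of all copies of one of the remaining long bars. The infinite family $\nu(S)$ consists of copies of finitely many bars. So one of these bars has multiplicity $|\nu(S)|\ge|S|$, and we assign $S$ to it. Any given bar receives finitely many such families. Its copies can be divided into finitely many parts of the same infinite cardinality, and we inject each family into its own part. This defines $\sigma$.

Symmetrically, we obtain an injection $\sigma'$ defined on the long members of $\B(N)$. Draw an arrow from each long member to its image under $\sigma$ or $\sigma'$. The components of this graph are directed paths, finite or infinite, and even cycles. On a path with an initial vertex, keep every other arrow, starting with the first. On the other components, keep the arrows of $\sigma$. The arrows kept form a matching which covers every vertex having an outgoing arrow, that is, every long member.
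\end{proof}

For arbitrary two-sided modules $M$ and $N$, the theorem gives
\begin{equation}\label{E:cauchy}
d_B\big(\B(M^\delta),\B(N^{\delta'})\big)\le d_I(M,N)+\delta+\delta'.
\end{equation}
Taking $M=N$ and using Lemma~\ref{L:complete}, we see that $\B(M^\delta)$ converges as $\delta\to0$.

\begin{defi}
The \emph{barcode} $\B(M)$ of a two-sided module is this limit, which is defined up to bottleneck distance zero. The \emph{graded barcode} of a sheaf $F$ is $\B(F)=\big(\B(M^j(F))\big)_{j\in\Z}$.
\end{defi}

For a step module the two definitions agree up to distance zero, by Theorem~\ref{T:matching}.

\subsection{The main theorem}

\begin{prop}\label{P:algebraic}
Let $M$ and $N$ be two-sided modules.
\begin{enumerate}
\item For every barcode $\B$, one has $d_B(\B(\kk^\B),\B)=0$.
\item One has $\inf_\B d_I(M,\kk^\B)=\kappa(M)/2$ and $d_I(M,\kk^{\B(M)})\le\kappa(M)$.
\item One has $d_B(\B(M),\B(N))\le d_I(M,N)\le d_B(\B(M),\B(N))+\kappa(M)+\kappa(N)$.
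\end{enumerate}
\end{prop}

\begin{proof}
The module $(\kk^\B)^\delta$ is the sum of the bars obtained by moving each finite coordinate to the next point of $\delta\Z$, empty bars being deleted. Its barcode is within $\delta$ of $\B$. This proves (1). The first inequality of (3) follows from \eqref{E:cauchy}.

If $M$ is $\eps$-interleaved with some $\kk^\B$, then $\kappa(M)\le2\eps$ by Lemma~\ref{L:lip}. Conversely, suppose that $M$ satisfies $(K_\lambda)$. By the same lemma, $M^\delta$ satisfies $(K_{m\delta})$ for an integer $m$ with $m\delta\le\lambda+3\delta$. By Theorem~\ref{T:split}, the module $M$ is within $\delta+(\lambda+3\delta)/2$ of a sum of bars. This proves the formula in (2).

For any $\B$, Lemma~\ref{L:easy}, assertion (1) and the first inequality of (3) give
\[
d_I(M,\kk^{\B(M)})\le d_I(M,\kk^\B)+d_B(\B,\B(M))\le2\,d_I(M,\kk^\B).
\]
Taking the infimum over $\B$ completes (2). The second inequality of (3) follows from (2), Lemma~\ref{L:easy} and the triangle inequality.
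\end{proof}

\begin{thm}[Isometry]\label{T:main}
Let $F$ and $G$ be arbitrary objects of $\D(\kk_\R)$. Then
\[
d_B(\B(F),\B(G))\le d_C(F,G)\le d_B(\B(F),\B(G))+\kappa(F)+\kappa(G).
\]
Moreover,
\[
\inf_\B d_C(F,\kk_\B)=\tfrac12\,\kappa(F)\qquad\text{and}\qquad d_C(F,\kk_{\B(F)})\le\kappa(F).
\]
For every graded barcode $\B$, the sheaf $\kk_\B$ has defect zero and graded barcode $\B$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{P:algebraic} and Lemma~\ref{L:lip} at each level. Conclude by Theorem~\ref{T:compare} and Proposition~\ref{P:modules}.
\end{proof}

\begin{cor}\label{C:max}
For a sheaf $F$, the following are equivalent:
\begin{enumerate}
\item $\kappa(F)=0$;
\item $F$ is at distance zero from a direct sum of shifted interval sheaves;
\item there is a graded barcode $\B'$ such that $d_C(F,\kk_\B)=d_B(\B',\B)$ for every $\B$.
\end{enumerate}
Between such sheaves, $d_C(F,G)=d_B(\B(F),\B(G))$. After identifying objects at distance zero, $F\mapsto\B(F)$ is a bijective isometry from them to all graded barcodes.
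\end{cor}

\begin{proof}
Taking $\B=\B'$ shows that (3) implies (2). Everything else is contained in Theorem~\ref{T:main}.
\end{proof}

Condition (3) shows that no other definition of the barcode could extend the isometry theorem to a sheaf of positive defect.

\begin{remark}\label{R:BG}
In \cite{BG}, a matching is judged by the convolution distances between paired summands, and between unpaired summands and $0$. By Theorem~\ref{T:main}, two interval sheaves are within $\eps$ of each other exactly when they are $\eps$-close at the same level, or both $\eps$-short. An interval sheaf is within $\eps$ of $0$ exactly when it is $\eps$-short. So the two bottleneck distances coincide. A bounded constructible complex is of the form $\kk_\B$ \cite{KS18,BG}, and we recover the theorem of Berkouk and Ginot.
\end{remark}

\section{Applications}

We give a practical criterion for the vanishing of the defect, and then show that Theorem~\ref{T:main} is sharp.

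\subsection{Sheaves that are tame at infinity}

\begin{defi}
A sheaf $F$ is \emph{tame at infinity} if the following holds for every $j\in\Z$ and $r>0$. Each of the half-lines $(-\infty,-r)$ and $(r,\infty)$ contains a compact interval $J$, with an interior point $u$, such that $H^j(J;F)\to H^j(F)_u$ has finite rank.
\end{defi}

\begin{thm}\label{T:tame}
A sheaf which is tame at infinity has defect zero.
\end{thm}

\begin{proof}
Let $M=M^j(F)$ and $t\in\R\cup\{\infty\}$. For $-l<t$, let $E_l\subset M^+_t$ be the image of $H^j_c((-l,t);F)$. These spaces exhaust $M^+_t$. We claim that
\begin{equation}\label{E:ML}
E_l\cap M^+_{-n,t}\subset M^+_{-\infty,t}\quad\text{for large }n .
\end{equation}

Let $s<u<v<t$ be such that $H^{j-1}([s,v];F)\to H^{j-1}(F)_u$ has finite rank. Let $N\subset M^+_s$ consist of the classes whose image in $M^+_t$ comes from $H^j_c((v,t);F)$. Consider the exact sequence
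\[
H^{j-1}([s,v];F)\xrightarrow{\ \partial\ }M^+_s\oplus H^j_c((v,t);F)\longrightarrow M^+_t .
\]
It shows that every element of $N$ is the first component of some $\partial c$. The sequence maps to the analogous one with $\{u\}$ in place of $[s,v]$. So the image of that element in $M^+_u$ depends only on the germ of $c$ at $u$. Hence $N$ has finite-dimensional image in $M^+_u$.

Take such an interval with $v<-l$. Then $E_l\cap M^+_{s,t}$ lies in the image of $N$, and is finite-dimensional. So the sequence $E_l\cap M^+_{-n,t}$ is eventually constant. Let $w$ belong to its eventual value, and let $P_n\subset M^+_{-n}$ be the nonempty affine space of preimages of $w$.

Given $n$, take an interval as above with $v<-n$, and take $n'$ with $-n'\le s$. Differences of elements of $P_{n'}$ map into the corresponding space $N$. So $P_{n'}$ has finite-dimensional image in $P_n$. The system $(P_n)$ therefore satisfies the Mittag-Leffler condition, and its limit is nonempty. Thus $w\in M^+_{-\infty,t}$, which proves \eqref{E:ML}.

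Together with its mirror image, \eqref{E:ML} gives (i) with $\lambda=0$. For $t=\infty$ it says that $X^\mp_l\cap X^\pm_{-n}\subset X^\pm_{-\infty}$ for large $n$. If $l\ge t$, then
\[
X^\mp_l\cap(X^\pm_{-n}+X^\mp_t)=(X^\mp_l\cap X^\pm_{-n})+X^\mp_t ,
\]
which gives (ii). Finally, let $w^++w^-\in X^+_l\cap X^-_l$ with $w^\pm\in X^\pm_{-n}$ and $n$ large. Then $w^\pm\in X^\mp_l\cap X^\pm_{-n}\subset X^\pm_{-\infty}$, which gives (iii).
\end{proof}

\begin{cor}
The equality $d_C(F,G)=d_B(\B(F),\B(G))$ holds whenever each of $F$ and $G$ belongs to one of the following classes:
\begin{enumerate}
\item sheaves with compact support, such as $\Rr f_*\kk_Y$ for a bounded continuous function $f$ on any topological space $Y$;
\item sheaves whose cohomology sheaves have finite-dimensional stalks;
\item tame sheaves in the sense of \cite{BF};
\item the sheaves $\Rr f_*\kk_Y$, for a proper continuous function $f$ on a locally finite polyhedron $Y$.
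\end{enumerate}
\end{cor}

\begin{proof}
All of these are tame at infinity. This is clear for (1) and (2). In case (3), the map $H^j(J;F)\to H^j(F)_u$ factors through the cohomology of the interior of $J$. In case (4), it is the restriction from $f^{-1}(J)$ to $f^{-1}(u)$, and a compact subpolyhedron lies between these two sets.
\end{proof}

The algebraic statement also extends the classical isometry theorem.

\begin{cor}
Every persistence module $A$ with $A_t=0$ for $t\ll0$ is at interleaving distance zero from a direct sum of interval modules. The interleaving distance between two such modules is the bottleneck distance between the resulting barcodes. No assumption on dimensions or ranks is needed.
\end{cor}

\begin{proof}
Let $M^+=A$, and let $M^-$ be the constant module $\varinjlim A$. Interleavings between two-sided modules of this form are just interleavings of their $+$ sides. The sequences in Definition~\ref{D:defect} are eventually constant, and $(K_0)$ holds. The $-$ side stays constant under discretization and truncation. So $\B(M)$ contains only bars $L(a,b)$ and $C(a,-\infty)$, which we read as the intervals $(a,b]$ and $(a,\infty)$. Apply Proposition~\ref{P:algebraic}.
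\end{proof}

\subsection{Examples: sheaves of positive defect}

\begin{prop}\label{P:infinite}
There is a sheaf $F$, concentrated in one degree, constant on the cells of a locally finite partition of $\R$ and with stalks of countable dimension, such that $\B(F)$ is empty and $d_C(F,\kk_\B)=\infty$ for every $\B$.
\end{prop}

\begin{proof}
Let $M_\infty=\kk[z]$. For $t\in(-n-1,-n]$ with $n\ge0$, put
\[
M^+_t=z^n\kk[z],\qquad M^-_t=(z-1)^n\kk[z].
\]
For $t>0$, put $M^\pm_t=\kk[z]$. The structure maps are the inclusions. Let $F=\cS(M)$. The differential of this complex is surjective, so $F$ is concentrated in degree $-1$. By Proposition~\ref{P:S}, its only nonzero module is $M$.

We have $X^\pm_{-\infty}=0$, whereas $X^+_t+X^-_t=\kk[z]$ for every $t$. So (iii) fails, and $\kappa(F)=\infty$. Theorem~\ref{T:main} gives the assertion about distances.

The truncation $M^{(r)}$ has no torsion, so all its bars have kind $C$. Their coordinates are finite, because $X^\pm_{-\infty}=0$. Each has a coordinate at most $r$, because $X^+_t+X^-_t=M_\infty$ for all $t>r$. Hence $\B(M)$ is empty.
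\end{proof}

The second example is modelled on Pr\"ufer's reduced group with elements of infinite height.

\begin{prop}\label{P:prufer}
There is a sheaf $F$ with $\kappa(F)=d_C(F,\kk_{\B(F)})=1$. Consequently, neither defect in the upper bound of Theorem~\ref{T:main} can be given a coefficient smaller than $1$.
\end{prop}

\begin{proof}
Define a step module $A$ on the grid $\Z$. On $(-n,-n+1]$, for $n\ge1$, it has basis $(e_l)_{l\ge n}$, and the structure maps between these cells are inclusions. On $(0,1]$ it is $\kk$, and every $e_l$ maps to $1$. It vanishes on $(1,\infty)$. Let $M=(A,0,0)$ and $F=\cS(M)$.

All the spaces have countable dimension, and $\varprojlim A=0$. The intersection $\bigcap_nA_{-n,t}$ is $\kk$ for $t\in(0,1]$, and is zero for other $t$. So $(K_\lambda)$ holds exactly when $\lambda\ge1$, and $\kappa(F)=1$.

In the truncation at $-n$, the vector $e_n$ generates a bar $L(-n,1)$. The vectors $e_l-e_{l+1}$ generate bars $L(\max(-l,-n),0)$, and together these bars decompose the truncation. So $\B(M)=(L(-l,0))_{l\ge1}$, and $\kk^{\B(M)}$ vanishes at every $t>0$.

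An $\eps$-interleaving with $\eps<1$ would factor the nonzero map $A_{1-2\eps}\to A_1$ through the value of $\kk^{\B(M)}$ at $1-\eps$, which is zero. So $d_C(F,\kk_{\B(F)})\ge1$, and equality holds by Theorem~\ref{T:main}. For the last assertion, take $G=\kk_{\B(F)}$.
\end{proof}

Dilating the line in this example produces every finite positive value of the defect.

\subsection{Remarks on the scope of the theorem}

Our classification is up to distance zero and not up to isomorphism. This is the most that the metric can see: \cite{BG} exhibits non-isomorphic sums of skyscraper sheaves at distance zero. We do not classify the sheaves of positive defect. Nor do we know whether $\kappa(F)+\kappa(G)$ can be replaced by $\max(\kappa(F),\kappa(G))$ when both terms are positive.

Finally, an elementary example shows that the line cannot be replaced by $\R^n$ with $n\ge2$, even for constructible sheaves. Let $S$ be a circle of radius $r$ centred at $0$. The stability theorem \cite[Theorem 2.7]{KS18}, applied to the inclusion of $S$ and to the zero map, gives
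\[
d_C\big(\kk_S,\ \kk_{\{0\}}\oplus\kk_{\{0\}}[-1]\big)\le r .
\]
The sheaf $\kk_S$ is indecomposable, and sheaves at finite distance have isomorphic global cohomology. So $\kk_{\{0\}}$ is at infinite distance from both $\kk_S$ and $0$, and no matching of indecomposable summands has finite cost.

\end{document}
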